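\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sieving intervals without Siegel zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville showed that Siegel zeros would make the Jurkat--Richert bounds best possible for intervals of length $z^v$ sieved by the primes up to $z$. Such zeros have since been ruled out. With no hypothesis, we construct intervals that are more extreme, in both directions, than those of Maier and of Maier and Stewart, for every $1<v<2$ and for every large $v$. For large $v$ the deviation from the mean increases by a factor $\exp(v^{1/2-o(1)})$. This refutes a suggestion of Granville and Lumley, and improves the constants in Maier's theorem on primes in short intervals. We also replace the hypothesis of Granville's theorem by one that is necessary as well as sufficient.
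\end{abstract}

\maketitle

\section{Where the problem stands}

How many, and how few, integers without small prime factors can an interval contain? Let $P(z)=\prod_{p\le z}p$ and
\[
S(x,y,z)=\#\{n\in(x,x+y]:\ (n,P(z))=1\}.
\]
The mean value over $x$ is $G(z)y$, where $G(z)=\prod_{p\le z}(1-1/p)$, and our subject is the pair of extremes
\[
M^+(y,z)=\max_x\frac{S(x,y,z)}{G(z)y},\qquad M^-(y,z)=\min_x\frac{S(x,y,z)}{G(z)y}.
\]
The linear sieve of Jurkat and Richert \cite{JR} gives
\begin{equation}\label{eq:JR}
f(v)+o(1)\le M^-(z^v,z)\le M^+(z^v,z)\le F(v)+o(1)
\end{equation}
as $z\to\infty$, uniformly for bounded $v\ge1$. Here $F$ and $f$ are continuous, $F(v)=2e^\gamma/v$ and $f(v)=0$ for $v\le2$, and
\begin{equation}\label{eq:Ff}
(vF(v))'=f(v-1),\qquad (vf(v))'=F(v-1)\qquad\text{for } v>2.
\end{equation}

Selberg's parity examples attain these bounds for general sequences, and he asked \cite{Se} whether intervals behave differently. Granville \cite[Corollary 1]{Gr} proved that if there are infinitely many Siegel zeros then they do not:
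\begin{itemize}
\item[(G)] \emph{For each fixed $v>1$ there is a sequence $z\to\infty$ along which $M^+(z^v,z)\to F(v)$ and $M^-(z^v,z)\to f(v)$.}
\end{itemize}
That hypothesis has now been disproved \cite{OA1} (see also \cite{Ba,Gr2}).\footnote{None of our proofs uses this. The recent bound \cite{OA2} for Jacobsthal's function goes beyond the linear sieve, but it does not affect the main terms in \eqref{eq:JR}.} Two questions therefore arise. How extreme can an interval be made unconditionally? And what should take the place of the hypothesis?

Following Granville and Lumley \cite{GL}, put
\begin{equation}\label{eq:sigma}
\sigma_+(v)=\limsup_{z\to\infty}M^+(z^v,z),\qquad \sigma_-(v)=\liminf_{z\to\infty}M^-(z^v,z).
\end{equation}
Let $\omega$ and $\rho$ be the functions of Buchstab and Dickman. Maier \cite{Ma} used that
\begin{equation}\label{eq:Buch}
S(0,z^u,z)\sim e^\gamma\omega(u)G(z)z^u\qquad(u>1),
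\end{equation}
and that $e^\gamma\omega(u)-1$ tends to $0$ while changing sign for arbitrarily large $u$. Maier and Stewart \cite{MS} obtained $\sigma_-(v)\le r(v)$, where
\[
r(v)=\min_{w\ge1}\,w\big(\log v+\rho(vw)\big),
\]
which is stronger when $v<1.50046\ldots$. The best unconditional bounds that we know of, as surveyed in \cite[\S3.1]{GL}, are thus $\sigma_+(v)\ge b_+(v)$ and $\sigma_-(v)\le b_-(v)$, with
\[
b_+(v)=e^\gamma\max_{u\ge v}\omega(u),\qquad b_-(v)=\min\Big\{e^\gamma\min_{u\ge v}\omega(u),\ r(v)\Big\}.
\]
Granville and Lumley raise the possibility that $\sigma_+=b_+$, and they adopt it at $v=2$ when testing their conjectures on primes in short intervals. Our first result rules this out.

\begin{theorem}\label{thm:main}
We have $\sigma_+(v)>b_+(v)$ for $1<v\le \frac52$, and $\sigma_-(v)<b_-(v)$ for $1<v\le3$ with $v\ne2$. Both inequalities hold for all sufficiently large $v$. Indeed, as $v\to\infty$, each of $\sigma_+(v)-1$ and $1-\sigma_-(v)$ is at least
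\begin{equation}\label{eq:large}
\exp\bigg(\Big(\frac{2\pi}{\sqrt e}+o(1)\Big)\frac{\sqrt v}{(\log v)^{3/2}}\bigg)\cdot\max_{u\ge v}|e^\gamma\omega(u)-1| .
\end{equation}
\end{theorem}

The underlying bounds are explicit. For $0<\theta<1<u$ let
\[
\Omega_\theta(u)=\frac{\rho(u/\theta)}{\theta}+\int_0^{(u-1)/\theta}\rho(t)\,\omega(u-\theta t)\,dt .
\]
Let $F_{1/2}$ and $f_{1/2}$ be the functions of the half-dimensional sieve \cite{Iw}. They are defined for $v>0$ by
\[
\sqrt v\,F_{1/2}(v)=2\sqrt{\frac{e^\gamma}\pi}+\int_1^v\frac{f_{1/2}(t-1)}{2\sqrt t}\,dt,\qquad
\sqrt v\,f_{1/2}(v)=\int_1^v\frac{F_{1/2}(t-1)}{2\sqrt t}\,dt,
\]
the integrals being omitted when $v\le1$. In particular
\[
f_{1/2}(v)=2\sqrt{\frac{e^\gamma}{\pi v}}\,\log\big(\sqrt v+\sqrt{v-1}\big)\qquad(1\le v\le3).
\]

\begin{prop}\label{prop:explicit}
Let $v>1$. Then
\begin{itemize}
\item[(a)] $\sigma_-(v)\le\Omega_\theta(u)\le\sigma_+(v)$ for all $u\ge v$ and $0<\theta<1$;
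\item[(b)] $\sigma_+(v)\ge F_{1/2}(v)$ and $\sigma_-(v)\le f_{1/2}(v)$;
\item[(c)] $\sigma_-(v)\le 2e^\gamma(v-1)/v^2$ if $\frac32\le v\le2$;
\item[(d)] $\sigma_-(v)<r(v)$.
\end{itemize}
\end{prop}

Here are some approximate values. The new upper values are $\Omega_{1/5}(1.6)$, $\Omega_{2/5}(2)$ and $F_{1/2}(2.5)$, and the new lower values come from (c) and (b).\footnote{The maximum of $e^\gamma\omega(u)$ for $u\ge2$ is $1.0101\ldots$; the value $1.015$ is used in \cite{GL}.}
\[
\begin{array}{c|ccc|ccc}
v&f(v)&\text{new}&b_-(v)&b_+(v)&\text{new}&F(v)\\ \hline
1.6&0&0.835&0.891&1.113&1.263&2.226\\
2&0&\text{---}&0.891&1.010&1.082&1.781\\
2.5&0.578&0.983&0.999&1.010&1.015&1.425
\end{array}
\]

All of these examples use the residue class $0$ for only some of the primes, and the ingredients have a history.
\begin{itemize}
\item Sparing the small primes goes back to the work on long gaps between primes and to Schinzel (see \cite{HR}). It is the method of \cite{MS}, and a similar choice of primes appears in \cite{GS}. The count behind $\Omega_\theta$ is studied in \cite{We}.
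\item Part (b) uses the classical extremal sequences of the half-dimensional sieve, which Maynard \cite{May} applied to sums of two squares. We turn them into intervals by the change of variable in \cite{Gr}, with the character mod $4$ standing in for the exceptional character.
\item The set of primes in (c) is of a type found in \cite{GKM}.
\item The complex saddle point behind \eqref{eq:large} is modelled on Hildebrand's treatment of $\omega$ in \cite{Hi}.
\end{itemize}
The new point is that these constructions overtake \eqref{eq:Buch}, and by how much.

Our intervals exist for every large $z$, so the bounds above survive if $\limsup$ and $\liminf$ are interchanged in \eqref{eq:sigma}. Maier's matrix method then carries them over to primes.

\begin{cor}\label{cor:primes}
Theorem \ref{thm:main} and Proposition \ref{prop:explicit} remain true when $\sigma_+(v)$ and $\sigma_-(v)$ are replaced by the upper and lower limits, as $x\to\infty$, of
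\[
\frac{\pi(x+(\log x)^v)-\pi(x)}{(\log x)^{v-1}} .
\]
For example, $\pi(x+(\log x)^2)-\pi(x)>1.08\log x$ for arbitrarily large $x$.
\end{cor}

We turn to the second question. Recall that a set of integers is \emph{admissible} if it misses a residue class modulo every prime.

\begin{theorem}\label{thm:all}
The following are equivalent:
\begin{itemize}
\item[(i)] $\sigma_+(v)=F(v)$ for some $v\ge1$;
\item[(ii)] $\sigma_-(v)=f(v)$ for some $v\ge2$;
\item[(iii)] for arbitrarily large $y$ there is an admissible subset of $[1,y]$ with $(2+o(1))y/\log y$ elements;
\item[(iv)] statement \textup{(G)} holds.
\end{itemize}
\end{theorem}

So a single extremal point does everything that the Siegel zeros did in (G), and no weaker hypothesis could. Read the other way, the theorem says that any one improvement of \eqref{eq:JR} brings all the others with it.

\begin{cor}\label{cor:BT}
Suppose that $\sigma_+(v)<F(v)$ for some $v\ge1$, or that $\sigma_-(v)>f(v)$ for some $v>1$. Then there is an $\eta>0$ such that, for all $x\ge0$ and all large $y$ and $z$,
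\[
\pi(x+y)-\pi(x)\le\frac{(2-\eta)y}{\log y}\qquad\text{and}\qquad S(x,z^{2-\eta},z)\ge1 .
\]
\end{cor}

We do not decide whether (G) is true, so Selberg's question remains open; we expect (G) to be false. Nor do we improve $\sigma_+(1)\ge e^\gamma$ or $\sigma_-(2)\le e^\gamma/2$, the latter being the source of the constant $2e^{-\gamma}$ in the corrected Cram\'er conjecture (see \cite{BFT,GL}). Finally, Theorem \ref{thm:main} leaves a bounded range of $v$ untreated.

\section{Sieving with only some of the primes}

\begin{lemma}\label{lem:transfer}
Let $\mathcal P$ be a set of primes $\le z$, none of which divides $q$. Let $R$ be the number of integers $n\in(0,y]$ for which $qn+a$ has no prime factor in $\mathcal P$. Then
\[
M^-(y,z)\le\frac Ry\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)^{-1}\le M^+(y,z).
\]
\end{lemma}

\begin{proof}
Average $S(x,y,z)$ over the classes $x \bmod P(z)$ that satisfy $qx\equiv a\pmod p$ for all $p\in\mathcal P$. For $p\in\mathcal P$ we have $p\mid x+n$ exactly when $p\mid qn+a$. Modulo the other primes $x$ is uniformly and independently distributed. The average is therefore $R\prod_{p\le z,\,p\notin\mathcal P}(1-1/p)$.
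\end{proof}

Averaging in the same way over the primes in $(z',z]$ shows that
\begin{equation}\label{eq:monoz}
M^+(y,z)\ge M^+(y,z'),\qquad M^-(y,z)\le M^-(y,z')\qquad(z'\le z).
\end{equation}
Hence $\sigma_+$ is non-increasing and $\sigma_-$ is non-decreasing. Cutting an interval into shorter ones gives, when $y'=o(y)$,
\begin{equation}\label{eq:monoy}
M^+(y',z)\ge(1-o(1))M^+(y,z),\qquad M^-(y',z)\le(1+o(1))M^-(y,z).
\end{equation}
We will also use Buchstab's identity
\begin{equation}\label{eq:identity}
S(x,y,z)=S(x,y,w)-\sum_{w<p\le z}S(x/p,y/p,p-1)\qquad(w\le z).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Throughout, $y=z^v$ and $z\to\infty$.

(a) Put $w=y^{1/u}\le z$. Apply Lemma \ref{lem:transfer} with $q=1$, $a=0$ and $\mathcal P$ the set of primes in $(w^\theta,w]$, for which $\prod_{p\in\mathcal P}(1-1/p)\to\theta$. The integers counted by $R$ factor uniquely as $m\ell$, where $m$ has no prime factor $>w^\theta$ and $(\ell,P(w))=1$. By Dickman's theorem the number of $m$ for a given $\ell=w^s$ is
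\[
\Big(\rho\Big(\frac{u-s}\theta\Big)+o(1)\Big)\frac y\ell+O(1).
\]
By \eqref{eq:Buch} there are $O(y/\log y)$ values of $\ell$, and the sum of $1/\ell$ over those with $1<\ell\le w^s$ tends to $\int_1^s\omega(t)\,dt$. Therefore
\[
\frac Ry\to\rho\Big(\frac u\theta\Big)+\int_1^u\rho\Big(\frac{u-s}\theta\Big)\omega(s)\,ds=\theta\,\Omega_\theta(u).
\]

(b) Let $\mathcal P$ be the set of primes $p\le z$ with $p\equiv3\pmod4$. Put $V(z)=\prod_{p\in\mathcal P}(1-1/p)$, which is asymptotic to a constant times $(\log z)^{-1/2}$. Let $R_\pm(X,z)$ count the positive integers $n\le X$ with $n\equiv\pm1\pmod4$ that have no prime factor in $\mathcal P$. By Lemma \ref{lem:transfer} with $q=4$, it suffices to prove that
\begin{equation}\label{eq:half}
R_\pm(X,z)=(\phi_\pm(s)+o(1))\,V(z)X/4\qquad(X=z^s),
\end{equation}
locally uniformly in $s>0$, where $\phi_+=F_{1/2}$ and $\phi_-=f_{1/2}$.

Let $N(X)$ count the integers up to $X$ composed of primes $\equiv1\pmod4$. The theorems of Wirsing \cite{Wi} and Mertens give
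\[
N(X)\sim\frac{e^{-\gamma/2}}{\sqrt\pi}\frac X{\log X}\prod_{\substack{p\le X\\p\equiv1\,(4)}}\Big(1-\frac1p\Big)^{-1}\sim2\sqrt{\frac{e^\gamma}\pi}\,\frac{V(X)X}4 .
\]
If $s\le1$ then $R_+(X,z)=N(X)$ and $R_-(X,z)=0$, which gives \eqref{eq:half}. For $s>1$ we use induction on $\lceil s\rceil$. Sorting by the least prime factor $\equiv3\pmod 4$, we have
\[
R_\pm(X,z)=R_\pm(X,X)+\sum_{\substack{z<p\le X\\p\equiv3\,(4)}}R_\mp(X/p,p-1).
\]
For small fixed $\delta>0$, a prime $p>X^{1-\delta}$ contributes at most $N(X/p)$, so these primes contribute $O(\sqrt\delta\,V(X)X)$ in all. For the others write $p=X^{1/t}$, so that $V(p)\sim V(z)\sqrt{t/s}$, and apply \eqref{eq:half} at $t-1$. Letting $\delta\to0$, we find that the sum over $p$ is
\[
\bigg(\frac1{\sqrt s}\int_1^s\frac{\phi_\mp(t-1)}{2\sqrt t}\,dt+o(1)\bigg)\frac{V(z)X}4 .
\]
Now \eqref{eq:half} follows from the definition of $\phi_\pm$.

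(c) Take $q=1$, $a=0$, and let $\mathcal P$ consist of the primes up to $y/z$ together with those in $(\sqrt y,z]$. As $y/z\ge y^{1/3}$, an integer counted by $R$ has at most two prime factors. If it has two, then both exceed $y/z$, so both are less than $z$, so both are at most $\sqrt y$. Hence $R\le1+\pi(y)+\pi(\sqrt y)^2\sim y/\log y$. The result follows because
\[
\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)^{-1}\sim e^\gamma\log(y/z)\cdot\frac{2\log z}{\log y}=\frac{2e^\gamma(v-1)}{v^2}\log y .
\]

(d) Let $w$ attain the minimum that defines $r(v)$, and put $z_0=z^{1/w}$. Let $\mathcal B$ be the set of positive integers $n\le y$ with no prime factor in $(z_0,z]$. Each such $n$ is either $z_0$-smooth or has a prime factor $>z$, so $\#\mathcal B\le(\rho(vw)+\log v+o(1))y$. Fix $u>vw$ with $e^\gamma\omega(u)<1$, and put $Y=z_0^u$. Averaging over the integers $0\le h\le Y-y$, we find an $h$ for which
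\[
\#\{n\in\mathcal B:(n+h,P(z_0))=1\}\le\#\mathcal B\,\frac{S(0,Y,z_0)}{Y-y}\le(e^\gamma\omega(u)r(v)+o(1))G(z)y .
\]
The left side is $S(x,y,z)$ for any $x$ with $x\equiv h\pmod{P(z_0)}$ and $x\equiv0\pmod{P(z)/P(z_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $v\le3$]
We use the following standard facts about $\omega$ (see \cite{CG}). It equals $1/u$ on $[1,2]$, it has positive derivative on $(2,\frac52]$, its least value is $\omega(2)=\frac12$, and
\[
e^\gamma\max_{u\ge2}\omega(u)<1.0102,\qquad e^\gamma\min_{u\ge5/2}\omega(u)>0.9988 .
\]
Moreover $\omega$ is Lipschitz on $[1,\infty)$, the function $\rho$ decays faster than any power, and $\int_0^\infty\rho(t)\,dt=\int_0^\infty t\rho(t)\,dt=e^\gamma$. So for fixed $v>1$ with $v\ne2$, dominated convergence gives
\begin{equation}\label{eq:expand}
\Omega_\theta(v)=e^\gamma\omega(v)-\theta e^\gamma\omega'(v)+o(\theta)\qquad(\theta\to0^+).
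\end{equation}

By (a) and \eqref{eq:expand} we have $\sigma_+(v)>e^\gamma/v$ for $1<v<2$. The integral in the definition of $F_{1/2}(\frac52)$ is $0.099$ to three places, so (b) gives $\sigma_+(v)\ge F_{1/2}(\frac52)>1.014$ for all $v\le\frac52$. Together these prove that $\sigma_+(v)>b_+(v)$ for $1<v\le\frac52$.

By (d) it remains to show that $\sigma_-(v)<e^\gamma\min_{u\ge v}\omega(u)$. For $1<v<2$ this follows from (c) and monotonicity, since $2(v-1)/v^2<\frac12$. For $2<v\le3$, part (b) gives $\sigma_-(v)\le f_{1/2}(3)<0.9966$, which deals with all $u\ge\frac52$. If $2<v<\frac52$, then (a) and \eqref{eq:expand} also give $\sigma_-(v)<e^\gamma\omega(v)$, which deals with $v\le u\le\frac52$.
\end{proof}

For the example in Corollary \ref{cor:primes}, splitting the integral at $t=1$ and $t=2$ gives
\[
\Omega_{2/5}(2)>\int_0^{5/2}\frac{\rho(t)\,dt}{2-2t/5}>0.557+0.429+0.093,
\]
and the three pieces are $0.5579$, $0.4297$ and $0.0935$ to four places. Hence $\Omega_{2/5}(2)>1.08$.

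\section{Far beyond the sifting limit}

In this section all asymptotics are as $v\to\infty$. We fix
\[
\theta=\frac12-\frac1{2\log v},\qquad K(\zeta)=\int_\theta^1\frac{e^{\zeta t}}t\,dt,\qquad E(\zeta)=\int_0^\theta\frac{e^{\zeta t}-1}t\,dt .
\]
The Laplace transforms of $\Omega_\theta$ and $e^\gamma\omega$ differ essentially by the factor $e^{E}$. We will show that this factor is large at the relevant saddle point. Three integrations by parts give
\begin{equation}\label{eq:K}
K(\zeta)=\frac{e^\zeta}\zeta\Big(1+\frac1\zeta+\frac2{\zeta^2}+O\big((\Re\zeta)^{-3}\big)\Big)
\end{equation}
for large $\Re\zeta$, uniformly in $\Im\zeta$.

\begin{lemma}\label{lem:saddle}
There is a point $\zeta_0=\xi+i\tau_0$ with $K'(\zeta_0)=-v$ and
\[
\xi\sim\log v,\qquad e^\xi\sim v\xi,\qquad\tau_0=\pi+\frac{\pi+o(1)}\xi .
\]
Put $m=-\Re K(\zeta_0)$. Then $m\sim v$, and for $\tau\ge0$ we have
\begin{equation}\label{eq:off}
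-\Re K(\xi+i\tau)\le\begin{cases}m-\frac v4(\tau-\tau_0)^2&\text{if }|\tau-\tau_0|\le1,\\ m-v/\xi^2&\text{otherwise.}\end{cases}
\end{equation}
Moreover
\begin{equation}\label{eq:E}
\Re E(\zeta_0)\sim\frac{2\pi}{\sqrt e}\,\frac{\sqrt v}{\xi^{3/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $K'(\zeta)=(e^\zeta-e^{\theta\zeta})/\zeta$, it suffices to find a fixed point of
\[
\zeta\mapsto\log v+i\pi+\log\zeta-\log(1-e^{-(1-\theta)\zeta}).
\]
This map is a contraction of the closed disc of radius $1$ about $\log(v\log v)+i\pi$. Its fixed point satisfies
\[
e^{\zeta_0}/\zeta_0=-v(1+O(v^{-1/2})),\qquad \tau_0=\pi+\arg\zeta_0+O(v^{-1/2}),
\]
which gives the estimates for $\xi$ and $\tau_0$. By \eqref{eq:K},
\[
m=v\big(1+\xi^{-1}+2\xi^{-2}+O(\xi^{-3})\big).
\]

For bounded $\tau$, both $K(\xi+i\tau)$ and $K''(\xi+i\tau)$ equal $v(e^{i\tau}+o(1))$. The function $\tau\mapsto-\Re K(\xi+i\tau)$ is stationary at $\tau_0$, because $K'(\zeta_0)$ is real. For $|\tau-\tau_0|\le1$ its second derivative is $v(\cos\tau+o(1))\le-v/2$, which proves the first case of \eqref{eq:off}. On the rest of $[0,2\pi]$ the function is $v(-\cos\tau+o(1))\le0.6v$. For $\tau\ge2\pi$, \eqref{eq:K} gives
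\[
|K(\xi+i\tau)|\le\frac{|\zeta_0|}{|\xi+2\pi i|}\,m\,(1+O(\xi^{-3}))=m\Big(1-\frac{3\pi^2+o(1)}{2\xi^2}\Big).
\]
This completes the proof of \eqref{eq:off}.

Replacing $t$ by $\theta t$ shows that $E(\zeta_0)=K(\theta\zeta_0)+O(\xi e^{\xi/4})$, and this error is negligible in \eqref{eq:E}. By \eqref{eq:K}, $K(\theta\zeta_0)$ has modulus asymptotic to $2e^{\theta\xi}/\xi\sim2e^{-1/2}\sqrt{v/\xi}$, and argument
\[
\theta\tau_0-\arg\zeta_0+O(\xi^{-2})=\frac\pi2-\frac{\pi+o(1)}\xi .
\]
Taking the real part gives \eqref{eq:E}.
\end{proof}

From now on $\zeta=\xi+i\tau$ with this $\xi$, and $T=e^{2\xi}=v^{O(1)}$.

\begin{lemma}\label{lem:lower}
There are $u_+,u_-\in[v,v+3]$ with $\pm(\Omega_\theta(u_\pm)-1)\ge v^{-O(1)}e^{m-v\xi}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the measure $dt/t$ on $[\theta,1]$, and define the signed measure
\[
\nu=\frac1\theta\sum_{j\ge0}\frac{(-1)^j}{j!}\lambda^{*j}.
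\]
Then $\int e^{\zeta t}\,d\nu(t)=e^{-K(\zeta)}/\theta$. The total mass of $\nu$ is $1$, and its only atom has mass $1/\theta$ at $0$.

We count $R$ again in the proof of Proposition \ref{prop:explicit}(a), now by inclusion and exclusion. This gives $R/y=\sum_d\mu(d)/d+o(1)$ as $y\to\infty$, the sum being over the $d\le y$ composed of primes in $\mathcal P$, of which there are $O(y/\log y)$. By Mertens' theorem the sum tends to $\theta\nu([0,u])$. Hence $\Omega_\theta(u)-1=-\nu((u,\infty))$, and Fourier inversion gives
\[
\Omega_\theta(u)-1=-\frac1{2\pi\theta}\int_{-\infty}^\infty\big(e^{-K(\zeta)}-1\big)e^{-u\zeta}\,\frac{d\tau}\zeta .
\]
The integral converges absolutely, as $K(\zeta)\ll e^\xi/|\zeta|$.

Let $v\le u\le v+3$. The range $|\tau|>T$, and the term $-1$ in the range $|\tau|\le T$, contribute $O(Te^{-u\xi})$. By \eqref{eq:off} and symmetry, the $\tau$ with $|\tau|\le T$ and $|\tau\pm\tau_0|>v^{-2/5}$ contribute $O(Te^{m-u\xi}\exp(-v^{1/5}/4))$. For $\zeta=\zeta_0+i\eta$ with $|\eta|\le v^{-2/5}$, we use $K'(\zeta_0)=-v$, $K''(\zeta_0)\sim-v$ and $K'''(\zeta)\ll v$ to obtain
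\[
-K(\zeta)-u\zeta=-K(\zeta_0)-u\zeta_0-\tfrac12(1+o(1))v\eta^2+o(1).
\]
We integrate over $\eta$ and add the conjugate contribution from $\tau$ near $-\tau_0$. The result is
\[
\Omega_\theta(u)-1=-\sqrt{\frac2{\pi v}}\,\frac{e^{m-u\xi}}{\theta\xi}\Big(\cos\big(u\tau_0+\Im K(\zeta_0)\big)+o(1)\Big).
\]
Since $3\tau_0>2\pi$, the cosine takes both values $\pm1$ on $[v,v+3]$.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $u\ge v$ we have $|e^\gamma\omega(u)-1|\le v^{O(1)}e^{m-v\xi-\Re E(\zeta_0)}$.
\end{lemma}

\begin{proof}
The Laplace transform of $\omega$ (see \cite[Chapters III.5 and III.6]{Te}) is $\widehat\omega(s)=e^{J(s)}-1$, where
\[
J(s)=\int_0^\infty\frac{e^{-s-t}}{s+t}\,dt,\qquad e^{J(s)}=\frac{e^{-\gamma}}s\exp\bigg(-\int_0^1\frac{e^{-st}-1}t\,dt\bigg).
\]
So $\widehat\omega$ is meromorphic, its only pole is at $0$ with residue $e^{-\gamma}$, and
\[
\widehat\omega(-\zeta)=-\frac{e^{-\gamma}}{\theta\zeta}\,e^{-K(\zeta)-E(\zeta)}-1 .
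\]
When $\Re s\ge-\xi$ and $|\Im s|\ge T$, an integration by parts in $J$ gives $\widehat\omega(s)=e^{-s}/s+O(T/|\Im s|^2)$. We may therefore move the inversion integral to the line $\Re s=-\xi$, on which the part with $|\Im s|>T$ is $O(e^{-u\xi})$. Thus
\[
\omega(u)-e^{-\gamma}\ll Te^{-u\xi}\Big(1+\max_{0\le\tau\le T}\big|e^{-K(\zeta)-E(\zeta)}\big|\Big).
\]

We have $E'(\zeta)=(e^{\theta\zeta}-1)/\zeta\ll\sqrt v$. So if $\eta=\tau-\tau_0$ satisfies $|\eta|\le1$, then \eqref{eq:off} gives
\begin{align*}
-\Re(K(\zeta)+E(\zeta))&\le m-\Re E(\zeta_0)-\tfrac v4\eta^2+O(\sqrt v\,|\eta|)\\
&\le m-\Re E(\zeta_0)+O(1).
\end{align*}
For the remaining $\tau\le T$ the same bound follows from the second case of \eqref{eq:off}, because throughout $[0,T]$ we have
\[
|E(\zeta)|\le e^{\xi/2}\int_0^\theta\min\{|\zeta|,2/t\}\,dt\ll\xi e^{\xi/2}=o(v/\xi^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for large $v$]
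By Proposition \ref{prop:explicit}(a) and Lemmas \ref{lem:lower} and \ref{lem:upper}, each of $\sigma_+(v)-1$ and $1-\sigma_-(v)$ is at least
\[
v^{-O(1)}e^{\Re E(\zeta_0)}\max_{u\ge v}|e^\gamma\omega(u)-1| .
\]
Now \eqref{eq:large} follows from \eqref{eq:E}. The strict inequalities follow too, since the maximum is positive and $r(v)\ge\log v>1$.
\end{proof}

\section{All or nothing}

Let $Z\to\infty$ along a fixed sequence. For $a\ge b>0$, call the pair $(a,b)$ \emph{high} if $M^+(Z^a,Z^b)\to F(a/b)$, and \emph{low} if $M^-(Z^a,Z^b)\to f(a/b)$.

\begin{lemma}\label{lem:flip}
Suppose that $a\ge2b$ and $0<c<b$. If $(a,b)$ is high then $(a-c,c)$ is low. If $(a,b)$ is low then $(a-c,c)$ is high.
\end{lemma}

\begin{proof}
Put $y=Z^a$, $z=Z^b$, $w=Z^{c/2}$ and $u_p=\log(y/p)/\log p$, so that $u_p\ge1$ for $p\le z$. Mertens' theorem and \eqref{eq:Ff} give
\[
F(2a/c)G(w)-\sum_{w<p\le z}f(u_p)\frac{G(p-1)}p=(F(a/b)+o(1))G(z).
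\]
Since $a/b\ge2$, the same holds with $F$ and $f$ interchanged.

Suppose that $(a,b)$ is high. Apply \eqref{eq:identity} to an $x$ that maximizes $S(x,y,z)$, bound $S(x,y,w)$ by \eqref{eq:JR}, and subtract the last display. We obtain
\[
\sum_{w<p\le z}\big(M^-(y/p,p-1)-f(u_p)\big)\frac{G(p-1)}p\le o(G(z)).
\]
Each bracket is at least $-o(1)$ by \eqref{eq:JR}. So, for any fixed $0<\delta<c/4$, there is a prime $p\in(Z^{c-2\delta},Z^{c-\delta}]$ with $M^-(y/p,p-1)\le f(u_p)+o(1)$. As $p\le Z^c$ and $Z^{a-c}=o(y/p)$, \eqref{eq:monoz} and \eqref{eq:monoy} give $M^-(Z^{a-c},Z^c)\le f(u_p)+o(1)$. Letting $\delta\to0$, we see that $(a-c,c)$ is low.

If $(a,b)$ is low, take $x$ to minimize $S(x,y,z)$ instead. The same steps give
\[
\sum_{w<p\le z}\big(F(u_p)-M^+(y/p,p-1)\big)\frac{G(p-1)}p\le o(G(z)),
\]
and hence that $(a-c,c)$ is high.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
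The largest admissible subset of $[1,y]$ has $\max_xS(x,y,y)+O(1)$ elements, so (iii) says that $\sigma_+(1)=F(1)$, and it implies (i). Statement (G) clearly implies (ii). It also implies (iii), because $\sigma_+(1)\ge\sigma_+(v)=F(v)$ for all $v>1$. It remains to deduce (G) from (i) or (ii).

If (i) holds with $v<2$ then it holds with $v=2$. Indeed $S(x,y,\sqrt y)\ge S(x,y,y^{1/v})$, and $F(v)G(y^{1/v})\sim2/\log y$ for all $1\le v\le2$. So in every case there is a sequence $Z\to\infty$ along which some pair $(1,b)$, with $b\le\frac12$, is high or low.

Now fix any $v>1$, and put $\alpha=(v+1)/2>1$. If $c>0$ is small enough, then $\alpha c<b$ and there are two consecutive positive integers $k$ with
\[
kc<1-(v+1)c<k\alpha c .
\]
For each of them choose $\alpha c>c_1>\dots>c_k>c$ with $c_1+\dots+c_k=1-(v+1)c$. The numbers $a_j=1-c_1-\dots-c_j$ satisfy $a_j\ge(v+1)c>2c_j$. We may therefore apply Lemma \ref{lem:flip} $k+1$ times along the chain
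\[
(1,b),\ (a_1,c_1),\ \dots,\ (a_k,c_k),\ (vc,c).
\]
High and low alternate along the chain, and $k$ can have either parity. So $(vc,c)$ is both high and low, which is (G) with $z=Z^c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BT}]
The hypothesis contradicts (G), so Theorem \ref{thm:all} gives $\sigma_+(2)<F(2)$ and $\sigma_-(2)>0$. The first claim follows from $\pi(x+y)-\pi(x)\le S(x,y,\sqrt y)+\sqrt y$. For the second, we have $S(x,y,\sqrt y)\gg y/\log y$ for all $x$. By \eqref{eq:identity} and the upper bound sieve, the primes in $(\sqrt y,y^{1/2+\delta}]$ remove only $O(\delta y/\log y)$ of these integers. So $S(x,y,y^{1/2+\delta})>0$ for some fixed $\delta>0$.
\end{proof}

\section{Primes in short intervals}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
We use Gallagher's theorem \cite{Ga} in the form applied by Maier \cite{Ma}. For each $\epsilon>0$ there is an integer $D\ge2$, and there are arbitrarily large $z$, such that
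\[
\pi(2N;P,a)-\pi(N;P,a)=(1+O(\epsilon))\frac N{\phi(P)\log N}\qquad\text{for all }(a,P)=1,
\]
where $P=P(z)$ and $N=P^D$. Let $(\log N)^v\le y\le(\log3N)^v$ and $0\le x<P$. Summing this estimate over the classes of the integers in $(x,x+y]$, we find that the intervals $(x+jP,x+jP+y]$ with $N/P\le j<2N/P$ contain on average
\[
(1+O(\epsilon))\frac{S(x,y,z)}{G(z)\log N}
\]
primes.

We have $y^{1/v}=z^{1+o(1)}$. Hence \eqref{eq:identity} and the upper bound sieve show that $S(x,y,z)=S(x,y,y^{1/v})+o(y/\log y)$, while $G(z)\sim G(y^{1/v})$. Choose $x$ to maximize $S(x,y,z)$ with $y=(\log N)^v$, or to minimize it with $y=(\log3N)^v$. Our bounds for $M^\pm(y,y^{1/v})$ hold for all large $y$, so the corollary follows on letting $\epsilon\to0$.
\end{proof}

\end{document}
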